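# Non-vanishing hierarchical wave functions and the Fock cyclic condition at every rational filling of the spin-singlet fractional quantum Hall effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a spin-singlet hierarchical wave function on the sphere at every rational filling $0<\nu<2$. We prove that it is non-zero and satisfies the Fock cyclic condition, at every level of the hierarchy and for every allowed size. The main step is to determine exactly which states of a lowest composite fermion band are lost in the hard-core projection to the lowest Landau level, for any number of spin components and both directions of the flux. No state is lost, except for reverse flux with no filled level, where the lost states are the combinations of states containing a vortex. Li's quasi-hole integrals are a special case of the construction, so none of them vanishes.

## 1. INTRODUCTION

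The hierarchy of Haldane and Halperin [1,2] produces new fractional quantum Hall states by condensing the quasi-particles of old ones. A spin-singlet wave function must also obey the Fock cyclic condition (FCC) [3]. Li [4] built a hierarchy on Halperin's singlet states [5] by repeated condensation of quasi-holes, and verified FCC. His fillings are

$$\nu=\cfrac{2}{2p_1+1+\cfrac{1}{2p_2+\cfrac{1}{\ddots+\cfrac1{2p_l}}}}\,,\tag{1.1}$$

where $p_1\ge0$ and $p_2,\dots,p_l\ge2$ are even. They all satisfy $\nu\le 2/5$ or $\nu\ge 8/5$, so the singlets at $2/3$, $4/7$ and $4/5$ are missed. The Haldane–Rezayi state [6] is also outside the scheme. Moreover, the zero function satisfies FCC, and [4] leaves open whether the hierarchical integrals vanish.

The effective theory of singlet hierarchies was later developed in [7,8]. Composite fermion theory [9] supplies candidate wave functions at the missing fillings. Jain and Goldman [10] generated a hierarchy by combining vortex attachment, the addition of filled Landau levels and particle-hole conjugation. Wu, Dev and Jain [11] included spin and introduced the hard-core projection used below. Many iterated states with spin have been studied numerically [12,13].

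Each vortex attachment ends with a projection to the lowest Landau level, which can annihilate states. It does so in excited bands [14], and on a large scale for reverse flux [15]. The closest exact results known to us are those of Liabøtrø and Meyer [16] and of Skogvoll and Liabøtrø [17]. They found bases for the planar "simple" states, which correspond to reverse flux with a single level. For polarized electrons, the thin-cylinder limit of another family of hierarchy states was computed in [18]. We know of no proof, for general system size, that the singlet hierarchy survives the projection.

In this paper we find the kernel of the hard-core projection on every lowest band, with any number of filled levels in each spin component. We then show that the singlet hierarchy never meets this kernel. The operations we use are those of [10,11]. The new result is that the wave functions they produce are non-zero, at all rational fillings and all sizes.

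We describe a point of the sphere by a spinor $(u,v)$ with $|u|^2+|v|^2=1$. A function at flux $Q$ is multiplied by $e^{iQ\theta}$ when the spinor is multiplied by $e^{i\theta}$. Scalar products use the invariant probability measure, for which $t=|u|^2$ is uniform on $[0,1]$. The lowest Landau level at flux $\phi\ge0$ is the space $V_\phi$ of homogeneous polynomials of degree $\phi$ in $u,v$, and $P$ is the orthogonal projection on it. With $n$ spin components, the $N$-electron space is

$$H(N,\phi)=\Lambda^N(V_\phi\otimes\mathbb C^n).$$

We write $[ij]=u_iv_j-u_jv_i$ and

$$\Delta=\prod_{i<j}[ij]=\pm\det\left[u_i^{\,e}v_i^{\,N-1-e}\right]_{1\le i\le N,\ 0\le e\le N-1}.\tag{1.2}$$

A state is *hard-core* if it is $\Delta$ times a polynomial. It is *invariant* if it is unchanged both by rotations of the sphere and by spin rotations.

For $n=2$, an invariant state $\Psi$ is determined by its component $\psi(z;w)$ with $N/2$ up spins at the points $z_i$ and $N/2$ down spins at the points $w_j$. The equation $S^-\Psi=0$ reads

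$$\sum_j e(z_i,w_j)\,\psi=\psi ,\tag{1.3}$$

where $e(z_i,w_j)$ exchanges two coordinates. This is FCC [3], so every invariant state satisfies it.

Section 2 expresses a projected state as a determinant. Section 3 treats bands with a filled level, and section 4 treats bands without one. Section 5 discusses particle-hole conjugation. The hierarchy is constructed in section 6 and compared with Li's integrals in section 7. Section 8 concludes.

## 2. THE MULTICOMPONENT COMPOSITE FERMION STATES

Let the composite fermions see a flux $Q$ of either sign. Their Landau level $r=0,1,\dots$ is an irreducible multiplet of angular momentum $|Q|/2+r$.

For an integer $\alpha$ put $\beta=Q-\alpha$. Let $J$ be the interval with end points $0$ and $Q$, and let $\delta(\alpha)$ be the distance from $\alpha$ to $J$. Write $u^{[\alpha]}=u^\alpha$ for $\alpha\ge0$ and $u^{[\alpha]}=\bar u^{-\alpha}$ for $\alpha<0$, and similarly for $v$. Level $r$ has one orbital for each $\alpha$ with $\delta(\alpha)\le r$. This orbital is the monopole harmonic [19], which is $u^{[\alpha]}v^{[\beta]}$ times a Jacobi polynomial in $t$ of degree $r-\delta(\alpha)$.

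We label the spin by $\sigma=0,\dots,n-1$ and combine the two labels into a *site*

$$x=n\alpha+\sigma .$$

A Slater determinant is *compact* if at each site $x$ it occupies the lowest $\omega_x$ available levels, for some $\omega_x\ge0$. By column operations, it is then a non-zero multiple of the determinant of the orbitals

$$u^{[\alpha]}v^{[\beta]}\,t^\kappa\otimes|\sigma\rangle,\qquad 0\le\kappa<\omega_x .\tag{2.1}$$

Fix $N$, $Q$ and non-negative integers $K_0,\dots,K_{n-1}$. Consider the Slater determinants in which component $\sigma$ fills the levels $r<K_\sigma$, occupies any orbitals of level $K_\sigma$, and has no particle higher up. Their span is a *lowest band*. These determinants are compact, and different ones have different occupation numbers $\omega$.

The hard-core projection [11] of a state $\Phi$ is

$$T\Phi=\Delta\,P(\Delta\Phi)\in H\big(N,\,2(N-1)+Q\big).\tag{2.2}$$

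Put $A=N-1$ and $d=A+Q$, and assume $d\ge0$. This is automatic when a level is filled, since then $N\ge|Q|+1$. The factor $P(\Delta\Phi)$ is a symmetric tensor over $V_d\otimes\mathbb C^n$.

For variables $g_{j,\sigma}$ with $0\le j\le d$, define a linear form on one-particle functions by

$$\lambda_g(f)=\sum_{j,\sigma}g_{j,\sigma}\,\langle u^jv^{d-j},f_\sigma\rangle .$$

These forms vanish on the higher Landau levels, and they exhaust the dual of $V_d\otimes\mathbb C^n$. A symmetric tensor vanishes exactly when its polynomial does. Therefore

$$T\Phi=0\iff D_\Phi(g):=\frac1{N!}\,\lambda_g^{\otimes N}(\Delta\Phi)\ \text{ vanishes identically in } g.\tag{2.3}$$

If $\Phi$ is the Slater determinant of orbitals $f_m$, expanding it together with (1.2) gives

$$D_\Phi(g)=\pm\det\big[\lambda_g(u^ev^{A-e}f_m)\big]_{e,m}.\tag{2.4}$$

For the orbital (2.1), only $j=e+\alpha$ survives the azimuthal integration. Write $g_{nj+\sigma}=g_{j,\sigma}$, and set $g_y=0$ unless $0\le y\le n(d+1)-1$. The entry of (2.4) is then

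$$g_{ne+x}\;I_{\alpha,\kappa}(e),\tag{2.5}$$

where, with $\alpha_+=\max(\alpha,0)$ and $\beta_+=\max(\beta,0)$,

$$I_{\alpha,\kappa}(e)=\int_0^1 t^{\,e+\alpha_++\kappa}(1-t)^{A-e+\beta_+}\,dt
=\frac{(e+\alpha_++\kappa)!\,(A-e+\beta_+)!}{(A+\alpha_++\beta_++\kappa+1)!}.$$

At fixed $\alpha$ this is a product of three factors:

- a positive function of $e$;
- a positive function of $\kappa$;
- the monic polynomial $(e+\alpha_++1)\cdots(e+\alpha_++\kappa)$, of degree $\kappa$ in $e$.

The Vandermonde formula then gives, for distinct $e_1,\dots,e_\omega$ in $[0,A]$,

$$\det\big[I_{\alpha,\kappa}(e_i)\big]_{1\le i\le\omega,\ 0\le\kappa<\omega}\ne0 .\tag{2.6}$$

## 3. LINEAR INDEPENDENCE OF THE PROJECTED WAVE FUNCTIONS

**Theorem 1.** *If at least one $K_\sigma$ is positive, then $T$ is injective on the lowest band, for all $n$, all $N$ and both signs of $Q$.*

The simplest case with reverse flux is the singlet at $\nu=2/3$, where $n=2$, $Q\le0$ and only the lowest level is occupied and filled. Then $I_{\alpha,0}(e)$ does not depend on $\alpha$, and (2.4) is a Sylvester matrix with rescaled rows. So $D_\Phi$ is a non-zero multiple of the resultant of $\sum_jg_{j,0}\tau^j$ and $\sum_jg_{j,1}\tau^j$.

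In general we isolate one extreme monomial of $D_\Phi$. This device is familiar for resultants [20] and for root configurations [21], and a leading-term argument is also used in [16,17]. Here the useful monomial is the most squeezed one.

List the sites of a compact determinant, with multiplicities, as $x_0\ge x_1\ge\dots\ge x_A$. Call the determinant *admissible* if

$$x_0\ge0,\qquad x_A\le nQ+n-1,\qquad x_e-x_{e+1}\le n\quad(0\le e<A).\tag{3.1}$$

**Lemma.** *At fixed $N$ and $Q$, the images under $T$ of the admissible compact determinants are linearly independent.*

*Proof.* Put $y_e=ne+x_e$. By (3.1),

$$0\le y_0\le y_1\le\dots\le y_A\le n(d+1)-1 .$$

So $\mu_\Phi=\prod_e g_{y_e}$ is a non-zero monomial. It determines $\Phi$, because sorting its indices recovers the $y_e$, and then $x_e=y_e-ne$.

Give a monomial $\prod g_y$ the weight $\sum y^2$. By (2.5), the term of (2.4) in which row $e$ is matched with an orbital at site $x_{\pi(e)}$ has weight

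$$\sum_e\big(ne+x_{\pi(e)}\big)^2=\text{const}+2n\sum_e e\,x_{\pi(e)} .$$

If $e<e'$ and $x_{\pi(e)}<x_{\pi(e')}$, exchanging the two orbitals lowers this weight strictly. The least weight therefore occurs exactly when $x_{\pi(e)}=x_e$ for all $e$.

These matchings differ only by permutations of the orbitals at a common site. Their sum is $\pm\mu_\Phi$ times one determinant of the form (2.6) for each occupied site. Hence $\mu_\Phi$ occurs in $D_\Phi$ with a non-zero coefficient, and every other monomial of $D_\Phi$ is strictly heavier.

Now suppose that $\sum c_\Phi D_\Phi=0$, with not all $c_\Phi$ zero. Among the terms with $c_\Phi\ne0$, choose one for which $\mu_\Phi$ has least weight. In any other such term $D_{\Phi'}$, every monomial either equals $\mu_{\Phi'}\ne\mu_\Phi$ or is strictly heavier than $\mu_\Phi$. So $\mu_\Phi$ cannot cancel, a contradiction. The lemma follows from (2.3). ∎

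*Proof of Theorem 1.* We check that every determinant of the band is admissible. Choose $\sigma^*$ with $K_{\sigma^*}\ge1$. The lowest level of this component occupies the chain of sites $n\alpha+\sigma^*$, $\alpha\in J$. Since $0$ and $Q$ belong to $J$, the first two conditions of (3.1) hold.

For the third condition, it suffices to join each occupied site to this chain by steps of length at most $n$ through occupied sites. An occupied site with $\alpha\in J$ is within distance $n-1$ of the chain. An occupied site $(\alpha,\sigma)$ with $\alpha\notin J$ has $1\le\delta(\alpha)\le K_\sigma$. Moving $\alpha$ one unit towards $J$ changes $x$ by $n$ and gives a site with $\delta\le K_\sigma-1$. That site is occupied, because level $K_\sigma-1$ is filled. Repeating the move brings us to $J$. ∎

In particular, all hard-core projected Jain states are non-zero, whether polarized, partially polarized or singlet. Attaching further pairs of vortices multiplies by $\Delta^2$ and preserves the conclusion.

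## 4. THE BAND WITH NO FILLED LEVEL

Now let all $K_\sigma$ be zero. If $Q\ge0$, then $T\Phi=\Delta^2\Phi$, and $T$ is injective.

Let $Q=-q$ with $1\le q\le N-1$. The orbitals are $\bar u^{-\alpha}\bar v^{\,q+\alpha}\otimes|\sigma\rangle$, one at each site $-nq\le x\le n-1$. Condition (3.1) says that no $n$ consecutive sites of this range are empty.

A *vortex state* is a state of the form

$$\prod_i\ell(\bar u_i,\bar v_i)\;\Phi',\tag{4.1}$$

where $\ell$ is a non-zero linear form and $\Phi'$ is a lowest-level state at flux $-(q-1)$. Let $\mathcal V$ be the span of the vortex states.

**Theorem 2.** *On this band the kernel of $T$ is exactly $\mathcal V$. The rank of $T$ is the coefficient of $\tau^{\,n(q+1)-N}$ in $(1+\tau+\dots+\tau^{n-1})^{N+1}$.*

The count is the spherical counterpart of the planar bases of [16,17]. For the hierarchy we shall need the description of the kernel.

*Proof.* First we show $\mathcal V\subset\ker T$. Take $\Phi'$ in (4.1) to be a Slater determinant of orbitals $f'_m$. The entries of (2.4) are $\langle h_m,u^ev^{A-e}\rangle$, where

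$$h_m=\overline{\ell(\bar u,\bar v)}\;\sum_{j,\sigma}\bar g_{j,\sigma}\,u^jv^{d-j}\,\overline{f'_{m,\sigma}}\ \in V_A .$$

The $N$ polynomials $h_m$ share a linear factor, so they lie in a space of dimension $N-1$. Hence the determinant vanishes.

Next we bound $\dim\mathcal V$ from below. Let $X$ be a non-admissible set of occupied sites, with Slater determinant $\Phi_X$. Choose a run of $n$ consecutive empty sites, and let $h$ be the number of particles below it. Move these $h$ particles up by $n$. The result is a configuration $X'$ in the range $[-n(q-1),\,n-1]$ of flux $-(q-1)$, in which the moved particles are still the lowest $h$.

Let $E_h$ be the coefficient of $\eta^h$ in $\prod_i(\bar v_i+\eta\bar u_i)$. Then $E_h\Phi_{X'}\in\mathcal V$. Multiplication by $\bar v$ leaves the site of an orbital unchanged, and multiplication by $\bar u$ lowers it by $n$. So $E_h\Phi_{X'}$ is a sum over all ways of lowering $h$ particles by $n$.

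Lowering a set $Z$ of particles changes $\sum x^2$ by $hn^2-2n\sum_{x\in Z}x$. This is largest only when $Z$ consists of the lowest $h$ particles. Therefore

$$E_h\Phi_{X'}=\pm\Phi_X+\Big(\text{determinants with smaller }\textstyle\sum x^2\Big).$$

These states are linearly independent for different $X$. So $\dim\mathcal V$ is at least the number of non-admissible configurations.

By the lemma, the rank of $T$ is at least the number of admissible configurations. The two numbers add up to the dimension of the band, and $\mathcal V\subset\ker T$. Both bounds are thus equalities, and $\mathcal V=\ker T$.

Finally, an admissible configuration distributes $n(q+1)-N$ empty sites among $N+1$ gaps, with at most $n-1$ in each. This gives the stated rank. ∎

## 5. PARTICLE-HOLE CONJUGATION

From now on $n=2$. Let $\Omega_c\in H(2c+2,c)$ be the filled lowest level, which is invariant. For $\chi\in H(M,c)$ the conjugate state [22] is

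$$(C\chi)(\cdot)=\int dy\;\overline{\chi(y)}\;\Omega_c(y,\cdot)\ \in H(2c+2-M,\,c),\tag{5.1}$$

where $y$ stands for the positions and spins of $M$ particles. Up to normalization, $C$ is antiunitary. In any orthonormal basis of orbitals it maps a Slater determinant to the complementary one, up to a phase. It commutes with both kinds of rotation.

Quasi-hole integrals contain an additional plasma weight. To include it, we define for hard-core $\chi$ and $s\ge-\frac12$

$$C_s\chi=\int dy\;|\Delta(y)|^{2s}\,\overline{\chi(y)}\;\Omega_c(y,\cdot)=C\chi',\qquad \chi'=P\big(|\Delta|^{2s}\chi\big).\tag{5.2}$$

The integrand is bounded because $\Delta$ divides $\chi$. The weight is invariant, so $C_s$ commutes with rotations, and $C_0=C$. For $\chi\ne0$,

$$\langle\chi,\chi'\rangle=\int|\Delta|^{2s}|\chi|^2>0.\tag{5.3}$$

Hence $C_s$ is injective on hard-core states.

We now define the other step of the hierarchy. For $c\ge2K$, level $K$ at flux $Q=\pm(c-2K)$ has angular momentum $c/2$. It is therefore identified with $V_c$ by a map that commutes with rotations and is unique up to a factor.

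Place $\chi\in H(M,c)$ in this level, fill the levels $r<K$ with both spins, and apply $T$. We call the result $T_K^\pm\chi$. It is hard-core and lies in $H(N,\phi)$, where

$$N=M+2K(c-K),\qquad \phi=2(N-1)\pm(c-2K).\tag{5.4}$$

The filled levels and $\Delta$ are invariant, and $P$ commutes with rotations. So $T^\pm_K$ commutes with both kinds of rotation.

By Theorem 1, $T_K^\pm$ is injective for $K\ge1$. So is $T_0^+=\Delta^2$. The remaining map $T_0^-$ has a kernel, but conjugates of hard-core states avoid it:

$$\chi\ \text{hard-core and non-zero}\quad\Longrightarrow\quad T_0^-\,C_s\chi\ne0.\tag{5.5}$$

To prove (5.5), we may assume $c\ge1$, since $T_0^-=T_0^+$ at $c=0$. Divisibility by $\Delta$ gives $c\ge M-1$. So $C_s\chi$ has $N=2c+2-M\ge c+1$ particles, and Theorem 2 applies with $q=c$.

The identification of $V_c$ with the lowest level at flux $-c$ is $f(u,v)\mapsto f(\bar v,-\bar u)$. The kernel of $T_0^-$ is thus spanned by the spaces $\Lambda^N(\ell V_{c-1}\otimes\mathbb C^2)$, where $\ell$ runs over the non-zero linear forms in $u,v$.

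Fix $\ell$, and let $\xi$ be its zero on the sphere. Choose an orthonormal basis of $V_c$ consisting of a basis of $\ell V_{c-1}$ and one more orbital $f_0$. Only $f_0$ is non-zero at $\xi$.

The state $\chi$ vanishes when two particles of opposite spin are both at $\xi$. So no determinant in its expansion has $f_0$ doubly occupied. Consequently every determinant in $C\chi$ has $f_0$ occupied at least once, and $C\chi$ is orthogonal to $\Lambda^N(\ell V_{c-1}\otimes\mathbb C^2)$.

This holds for every $\ell$, so $C\chi$ is orthogonal to the kernel. If $C_s\chi=C\chi'$ belonged to the kernel, we would have $\langle C\chi,C\chi'\rangle=0$, contrary to (5.3). This proves (5.5).

## 6. HIERARCHICAL WAVE FUNCTIONS WITH THE FOCK CYCLIC CONDITION

The hierarchy starts from three families of invariant states, which we call seeds. The first is the vacuum $\Psi_0\in H(0,c)$, with $c=0,1,2,\dots$.

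The second is the permanent state [23,24], for even $N\ge2$:

$$\Psi_1=\Delta\sum_{\text{pairings}}\ \prod_{\{i,j\}}\frac{\epsilon_{\sigma_i\sigma_j}}{[ij]}\ \in H(N,N-2),\tag{6.1}$$

where $\epsilon$ is the antisymmetric tensor. Each factor in the product is symmetric and invariant, and $\Delta$ cancels all the poles. The state is non-zero, because one pairing dominates the sum when each up spin approaches its own down spin.

The third is the hard-core projection of the Belkhir–Jain state [25], for $N=2L+2$ with $L\ge1$:

$$\Psi_{1/2}=\Delta\,P(\Omega_L\,\Phi_2)\ \in H(N,2N-4).\tag{6.2}$$

Here $\Phi_2$ is the spinless determinant of two filled levels at flux $L-1$.

To see that (6.2) is non-zero, repeat section 2 with $\Omega_L$ in place of $\Delta$, taking $A=L$ and $Q=L-1$. The rows are now $(e,\sigma)$ with $0\le e\le L$. The columns are $(\alpha,\kappa)$, with $\kappa=0,1$ for $0\le\alpha\le L-1$, and $\kappa=0$ for $\alpha=-1$ and $\alpha=L$. The entries are $g_{e+\alpha,\sigma}I_{\alpha,\kappa}(e)$.

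Set $g_{L-1,0}=g_{L,1}=1$ and all other variables to zero. The columns with label $\alpha$ then meet only the rows $(L-1-\alpha,0)$ and $(L-\alpha,1)$, where these exist. The matrix splits into square blocks of size one or two, each non-singular by (2.6).

For every other rational $\nu\in(0,2)$ we define $\Psi_\nu$ recursively.

- If $1<\nu<2$, put
$$\Psi_\nu=C_s\Psi_{2-\nu}.\tag{6.3}$$
Any $s\ge-\frac12$ is allowed, and it may be chosen separately at each occurrence.

- If $0<\nu<1$ and $\nu\ne\frac12$, write
$$\frac{\nu}{|1-2\nu|}=2K+\nu',$$
with $K$ an integer and $0\le\nu'<2$. Put
$$\Psi_\nu=T_K^\pm\Psi_{\nu'},\tag{6.4}$$
where the sign is that of $1-2\nu$.

Let $\nu=a/b$ in lowest terms. Step (6.3) preserves $b$, and it is followed by (6.4) or by a seed. Step (6.4) replaces $b$ by $|b-2a|<b$. So the recursion terminates.

Both steps preserve the parities of $a$ and $b$. The seed is therefore $\Psi_0$ if $a$ is even, $\Psi_1$ if $a$ and $b$ are odd, and $\Psi_{1/2}$ if $b$ is even. A size of the seed is *allowed* if $c\ge2K$ at each step (6.4), which only says that the level being used exists.

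**Theorem 3.** *For every rational $0<\nu<2$ and every allowed size, $\Psi_\nu$ is non-zero, is rotationally invariant and satisfies FCC. It is hard-core if $\nu<1$. Its flux is $\phi=N/\nu-\mathcal S_\nu$, with a shift $\mathcal S_\nu$ independent of the size. Every sufficiently large even $N$ for which this flux is an integer occurs.*

*Proof.* We use induction on the number of steps. The seeds are non-zero and invariant, and $\Psi_{1/2}$ is hard-core. Every step preserves invariance, and hence FCC. The output of (6.4) is always hard-core.

In (6.3) the input has filling in $(0,1)$, so it is hard-core. The output is then non-zero by (5.3).

In (6.4) the map is injective unless $K=0$ and the sign is negative. In that case $\frac12<\nu<1$, so $\nu'=\nu/(2\nu-1)$ lies strictly between $1$ and $2$. Thus

$$\Psi_\nu=T_0^-\,C_s\Psi_{2-\nu'},$$

with $\Psi_{2-\nu'}$ hard-core and non-zero. By (5.5), $\Psi_\nu\ne0$.

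For the flux, write $N=\nu\phi+\gamma_\nu$, so that $\mathcal S_\nu=\gamma_\nu/\nu$. The seeds have $\gamma_0=0$ and $\gamma_1=\gamma_{1/2}=2$. Equations (5.1) and (5.4) give, for the two steps respectively,

$$\gamma_\nu=2-\gamma_{2-\nu},\qquad 
\mathcal S_\nu=2\pm\frac{\gamma_{\nu'}+2K\nu'+2K^2}{2K+\nu'} .\tag{6.5}$$

Both are independent of the size.

From one size of the seed to the next, $(N,\phi)$ increases by $(0,1)$, $(2,2)$ or $(2,4)$. The two steps transform these increments by

$$(M,c)\mapsto(2c-M,\ c),\qquad (M,c)\mapsto\big(M+2Kc,\ 2M+(4K\pm1)c\big).$$

The increment of the flux stays positive, since $2(2K+\nu')\pm1=(2K+\nu')/\nu>0$. So all sufficiently large seeds are allowed.

Both maps are integral and have determinant $\pm1$. The final increment is therefore $(a,b)$ for even $a$, and $(2a,2b)$ for odd $a$. This is exactly the spacing of the even $N$ for which $N/\nu-\mathcal S_\nu$ is an integer. ∎

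Some examples with $s=0$ follow.

| $\nu$ | wave function | shift |
|---|---|---|
| $2/5$ | $T_1^+\Psi_0$ | $3$ |
| $2/3$ | $T_1^-\Psi_0$ | $1$ |
| $4/7$ | $T_2^-\Psi_0$ | $0$ |
| $4/5$ | $T_0^-\,C\,T_1^-\Psi_0$ | $1$ |
| $4/11$ | $T_0^+\,C\,T_1^-\Psi_0$ | $3$ |
| $8/13$ | $T_1^-T_1^-\Psi_0$ | $1/2$ |
| $3/7$ | $T_1^+\Psi_1$ | $4$ |
| $3/8$ | $T_0^+\,C\,\Psi_{1/2}$ | $2$ |

The proof has two further consequences.

First, for even $a$ the innermost step has $K\ge1$. We may replace the vacuum by any state of $H(M,c)$, describing $M$ quasi-particles, as long as $c\ge2K$ still holds at each step. The composite map is injective and commutes with rotations. The projected quasi-particle states therefore have exactly the angular momentum and spin multiplets of $H(M,c)$.

Second, the Haldane–Rezayi state [6] is also a non-zero invariant state in $H(N,2N-4)$. It may replace $\Psi_{1/2}$, with $s=0$ in a conjugation acting directly on it, whenever the recursion does not pass through $3/4$. Only at that filling does non-vanishing rely on the hard-core property of the seed. This gives a non-vanishing singlet hierarchy on the Haldane–Rezayi state, a possibility discussed from another point of view in [24].

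## 7. RELATION TO THE QUASI-HOLE INTEGRALS

In Li's wave function [4], level $k$ of the hierarchy has up-spin coordinates $z(k)$ and down-spin coordinates $w(k)$. Three factors appear:

- $F_k$, the factor $\Delta$ of all particles of level $k$;
- $G_k=\Delta(z(k))\,\Delta(w(k))$;
- $S_k$, the product of $[ij]$ over pairs of equal spin taken from levels $k$ and $k+1$.

Successive levels enter with opposite complex conjugation. Collecting the factors, the wave function is $\chi_1$, where

$$\chi_l=F_l^{p_l}G_l,\qquad 
\chi_k=F_k^{p_k}\int |F_{k+1}|^{2s_{k+1}}\;G_kS_kG_{k+1}\;\overline{\chi_{k+1}} .\tag{7.1}$$

The integral is over the particles of level $k+1$, and

$$s_1=0,\qquad s_{k+1}=-\frac{s_k+p_k}{2(s_k+p_k)+1}.$$

By induction $s_k+p_k\ge0$ and $-\frac12<s_{k+1}\le0$.

Up to sign, $G_kS_kG_{k+1}$ is the spatial component of the filled level formed by the particles of levels $k$ and $k+1$ together. Li's conditions for rotational invariance say that $\chi_{k+1}$ has the flux of this filled level. Since $p_{k+1}\ge2$, the state $\chi_{k+1}$ is hard-core. The integral in (7.1) is therefore the conjugation (5.2), and $\chi_1$ is a non-zero multiple of the spatial component of

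$$\Delta^{p_1}\,C_{s_2}\,\Delta^{p_2}\,C_{s_3}\cdots C_{s_l}\,\Delta^{p_l}\,\Omega .\tag{7.2}$$

The alternation of conjugation and Jastrow factors is known from the polarized hierarchy [26].

Now $\Delta^2=T_0^+$, and $\Delta^2\Omega$ is proportional to $T_1^+\Psi_0$. Apart from the filled level itself, (7.2) is thus the state $\Psi_\nu$ of section 6 at the filling (1.1), with a particular choice of the exponents $s$. By Theorem 3, all of Li's integrals are non-zero. They form the part of the hierarchy that uses only parallel flux and adds no filled level after the first step.

## 8. CONCLUSION

We have determined the kernel of the hard-core projection on every lowest composite fermion band on the sphere. It is zero, except for reverse flux with no filled level, where it is spanned by the vortex states. Conjugates of hard-core states are orthogonal to this kernel. As a result, the singlet hierarchy extends from the fillings (1.1) to all rational fillings in $(0,2)$, and each of its wave functions is non-zero and satisfies FCC.

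These are exact statements about trial wave functions. They do not establish an energy gap, identify the topological order, or decide which states are ground states for the Coulomb interaction.

The proof also uses the fact that a single factor $\Delta$ stands inside the projection, which turns the amplitude into an ordinary determinant. It does not cover the direct projection $P(\Delta^2\Phi)$ or the Jain–Kamilla projection. It would be interesting to know whether Theorem 1 holds for these with spin and reverse flux.

## REFERENCES

[1] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[2] B. I. Halperin, Phys. Rev. Lett. **52**, 1583 (1984).

[3] S. M. Girvin, appendix in *The Quantum Hall Effect*, eds. R. Prange and S. M. Girvin, 2nd ed. (Springer, 1990).

[4] D. Li, *Hierarchical wave function, Fock cyclic condition and spin-statistics relation in the spin-singlet fractional quantum Hall effect*, cond-mat/9301015.

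[5] B. I. Halperin, Helv. Phys. Acta **56**, 75 (1983).

[6] F. D. M. Haldane and E. H. Rezayi, Phys. Rev. Lett. **60**, 956 (1988).

[7] C. Nayak and F. Wilczek, *Quantum Hall states of high symmetry*, cond-mat/9501052.

[8] M. Milovanović and N. Read, *Invariant structure of the hierarchy theory of fractional quantum Hall states with spin*, cond-mat/9612147.

[9] J. K. Jain, Phys. Rev. Lett. **63**, 199 (1989).

[10] J. K. Jain and V. J. Goldman, Phys. Rev. B **45**, 1255 (1992).

[11] X. G. Wu, G. Dev and J. K. Jain, Phys. Rev. Lett. **71**, 153 (1993).

[12] A. C. Balram, C. Tőke, A. Wójs and J. K. Jain, *Phase diagram of fractional quantum Hall effect of composite fermions in multi-component systems*, arXiv:1410.7447.

[13] A. C. Balram, *Interacting composite fermions: Nature of the 4/5, 5/7, 6/7, and 6/17 fractional quantum Hall states*, arXiv:1607.00568.

[14] X. G. Wu and J. K. Jain, *Excitation spectrum and collective modes of composite fermions*, cond-mat/9409052.

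[15] M. L. Meyer, O. Liabøtrø and S. Viefers, *Linear dependencies between composite fermion states*, arXiv:1507.04099.

[16] O. Liabøtrø and M. L. Meyer, *Composite fermion basis for two-component Bose gases*, arXiv:1701.04278.

[17] V. Skogvoll and O. Liabøtrø, *Composite fermion basis for M-component Bose gases*, arXiv:1704.01772.

[18] E. J. Bergholtz, T. H. Hansson, M. Hermanns and A. Karlhede, *Microscopic theory of the quantum Hall hierarchy*, cond-mat/0702516.

[19] T. T. Wu and C. N. Yang, Nucl. Phys. B **107**, 365 (1976).

[20] I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, *Discriminants, Resultants, and Multidimensional Determinants* (Birkhäuser, 1994).

[21] B. A. Bernevig and F. D. M. Haldane, Phys. Rev. Lett. **100**, 246802 (2008).

[22] S. M. Girvin, Phys. Rev. B **29**, 6012 (1984).

[23] D. Yoshioka, A. H. MacDonald and S. M. Girvin, Phys. Rev. B **38**, 3636 (1988).

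[24] K. Ino, *Spin-singlet hierarchy in the fractional quantum Hall effect*, cond-mat/9906147.

[25] L. Belkhir and J. K. Jain, Phys. Rev. Lett. **70**, 643 (1993); L. Belkhir, X. G. Wu and J. K. Jain, Phys. Rev. B **48**, 15245 (1993).

[26] A. H. MacDonald, G. C. Aers and M. W. C. Dharma-wardana, Phys. Rev. B **31**, 5529 (1985).
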